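\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\BN}{\textup{(BN)}}

\begin{document}

\title{Brill--Noether existence for Cartesian products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Baker's Brill--Noether existence conjecture, in every rank and degree, for the Cartesian product of any two connected simple graphs with at least two vertices each. The edges of the factors may be given arbitrary integer lengths. Multiple edges are allowed when neither factor is a tree, and for products of three or more factors. The case of rank one is a theorem of Aidun and Morrison. The result follows from a criterion for graphs whose genus reaches the Castelnuovo--Severi bound of two harmonic morphisms.
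\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{nota}{\it Motivation}

A smooth projective curve of genus $g$ carries a linear series of degree $d$ and dimension $r$ as soon as
\[\rho(g,r,d):=g-(r+1)(g-d+r)\geq 0.\]
After Baker and Norine \cite{BN1} proved a Riemann--Roch theorem for finite graphs, Baker conjectured in \cite[Conj.~3.9(1)]{Bak} that every graph $X$ of genus $g$ has the analogous property:
\begin{equation*}\tag{BN}
\text{if $r\geq 0$ and $\rho(g,r,d)\geq 0$, then $X$ has a divisor of rank $r$ and degree at most $d$.}
\end{equation*}
The case $r=1$ is known as the gonality conjecture.

For metric graphs, Baker deduced the statement from the theorem for curves. The divisors obtained in this way need not be supported on the vertices, and they cannot always be moved there: van Dobben de Bruyn, Smit and van der Wegen \cite{DSW} found graphs whose gonality exceeds that of the associated metric graph. A proof of the conjecture was proposed by Caporaso in \cite{Cap}, but it contains a gap (see \cite[Rmk.~4.8]{BJ}).

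Atanasov and Ranganathan \cite{AR} established \BN{} in genus at most $5$. It is also known for complete graphs and for cactus graphs, and Manjunath has proved approximate versions for several families of graphs; see \cite{Man1}, \cite{Man2} and the references there. The work closest to ours is that of Aidun and Morrison \cite{AM}, who proved the gonality conjecture for Cartesian products.
\end{nota}

\begin{nota}{\it Results}

In this paper we treat Cartesian products in all ranks. Let $G$ and $H$ be graphs with at least two vertices each, and give their edges arbitrary positive integer lengths. Every edge of $G\cp H$ is a copy of an edge of one factor. Let $X$ be the graph obtained by replacing it with a path of the corresponding length. Unit lengths give $X=G\cp H$.

Our main result is Theorem \ref{product}. It shows that $X$ satisfies \BN{} if $G$ and $H$ are simple, and also, with multiple edges allowed, if neither factor is a tree. There is no restriction on the genus, the rank or the degree, and the factors are not assumed to satisfy \BN{} themselves. It follows that every product of three or more factors satisfies \BN{} (Corollary \ref{three}).

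The proof uses little about the product. If $G$ and $H$ have $p$ and $q$ vertices and genera $\gamma$ and $\eta$, then the two projections have degrees $q$ and $p$, and the genus of $X$ is
\[q\gamma+p\eta+(p-1)(q-1).\]
This is the bound in the classical Castelnuovo--Severi inequality. In Theorem \ref{criterion} we show that a graph with two such maps satisfies \BN{} whenever its genus reaches this bound and the targets have small enough gonality. As in \cite{AM}, we pull divisors back from the targets. In rank one, divisors supplied by Riemann--Roch suffice. In higher rank they do not (Remark \ref{needed}), and we complete them with the residuals of the multiples of a pencil.

The same criterion applies to sufficiently ramified covers of a single graph (Corollary \ref{cover}), for instance to the graph obtained by doubling all the edges of a simple graph. Finally, Proposition \ref{special} shows that a product of simple graphs of genus at least $7$ also has a divisor with $\rho<0$, with the possible exception of the product of two triangles.
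\end{nota}

\begin{nota}{\it Outline of the paper}

Section 1 fixes the notation and restates \BN{} in a symmetric form. Section 2 contains the estimates for pencils and pull-backs. The criterion is proved in Section 3 and applied in Section 4.
\end{nota}

\begin{nota}{\it Further questions}

We do not prove Baker's conjecture for arbitrary graphs. Among products, one case remains conditional: the product of a tree with a graph that has a multiple edge at every vertex. There we only show that the product satisfies \BN{} if the second factor, with its lengths, does.

Our argument also needs all the copies of an edge to have the same length, so that the projections are harmonic.

\begin{question}
Does \BN{} hold for every subdivision of a Cartesian product?
\end{question}
\end{nota}

\section{Preliminaries and notations}

A \emph{graph} is finite, connected and loopless, and may have multiple edges. It is \emph{simple} if it has none. Its \emph{genus} is $|E|-|V|+1$.

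\begin{nota}{\it Divisors}

Let $X$ be a graph of genus $g$. A \emph{divisor} is a function $D:V(X)\to\Z$. Its \emph{degree} is the sum of its values, and it is \emph{effective} if $D\geq 0$. For $f:V(X)\to \Z$ we set
\[\dv(f)(x):=\sum_{e=xy}\bigl(f(x)-f(y)\bigr),\]
where the sum is over the edges at $x$. Two divisors are \emph{equivalent} if they differ by some $\dv(f)$. The \emph{rank} $r(D)$ is the largest $r\geq 0$ such that $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$. It is $-1$ if there is no such $r$.

Two properties are immediate from the definition. Subtracting a vertex lowers the rank by at most one, and $r(D+D')\geq r(D)+r(D')$ when both ranks on the right are non-negative.

Let $K_X(x):=\operatorname{val}(x)-2$, and write $h^0(D):=r(D)+1$ and $h^1(D):=h^0(K_X-D)$.

\begin{fact}[{\cite[Thm.~1.12]{BN1}}]\label{RR}
Every divisor $D$ on $X$ satisfies $h^0(D)-h^1(D)=\deg D+1-g$.
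\end{fact}

For $r\geq 0$, let $d_r(X)$ be the least degree of a divisor of rank at least $r$. A divisor attaining this minimum has rank exactly $r$. The \emph{gonality} of $X$ is $\gon(X):=d_1(X)$. Taking multiples of a divisor of rank one gives
\begin{equation}\label{multiples}
d_r(X)\leq r\gon(X).
\end{equation}
If $X$ is a tree, then $d_r(X)=r$.
\end{nota}

\begin{nota}{\it The speciality function}

For an integer $a\geq 1$ we put
\[s_X(a):=g-1+a-d_{a-1}(X).\]
Then $s_X(1)=g$. Moreover $s_X(a)\geq 0$, since every divisor of degree $g-1+a$ has $h^0\geq a$ by Fact \ref{RR}.

\begin{lemma}\label{symmetric}
Let $X$ be a graph of genus $g$.
\begin{enumerate}[(i)]
\item For $a,b\geq 1$, we have $s_X(a)\geq b$ if and only if $s_X(b)\geq a$.
\item $X$ satisfies \BN{} if and only if $s_X(a)\geq\lfloor g/a\rfloor$ for every $a\geq 1$.
\item To prove \BN{}, it is enough to show that $s_X(a)\geq b$ whenever $2\leq a\leq b$ and $ab\leq g$.
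\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $s_X(a)\geq b$ if and only if some divisor $D$ has $h^0(D)\geq a$ and $h^1(D)\geq b$. A divisor attaining $d_{a-1}(X)$ has $h^0=a$, hence $h^1=s_X(a)$ by Fact \ref{RR}. Conversely, given $D$, subtract $h^0(D)-a$ vertices from it. The result has rank at least $a-1$ and degree $g-1+a-h^1(D)$, so $s_X(a)\geq h^1(D)$. This proves the claim, and (i) follows by exchanging $D$ and $K_X-D$.

Now put $a=r+1$ and $b=g-d+r$. Then $\rho(g,r,d)=g-ab$, and $d_r(X)\leq d$ if and only if $s_X(a)\geq b$. This gives (ii). The inequality $s_X(a)\geq b$ is automatic if $b\leq 0$, or if $a=1$ and $b\leq g$. Together with (i), this gives (iii).
\end{proof}
\end{nota}

\begin{nota}{\it Subdivisions}

Given a graph $G$ and lengths $\ell:E(G)\to\Z_{>0}$, we denote by $G_\ell$ the graph obtained by replacing each edge $e$ with a path of $\ell(e)$ edges. It has the same genus as $G$, and $V(G)\subseteq V(G_\ell)$.

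\begin{fact}\label{determining}
Let $r\geq 0$. A divisor $D$ on $G_\ell$ has rank at least $r$ if $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$ supported on $V(G)$.
\end{fact}

This combines two results. The vertex set of a loopless model of a metric graph is rank-determining \cite[Thm.~1.6]{Luo}, and a divisor has the same rank on a graph as on the associated metric graph with unit lengths \cite[Thm.~1.3]{HKN}.
\end{nota}

\begin{nota}{\it Harmonic morphisms}

We follow \cite{BN2}. Let $G$ be a graph with at least one edge. A \emph{morphism} $\varphi:X\to G$ sends vertices to vertices. It sends an edge $xy$ to an edge joining $\varphi(x)$ and $\varphi(y)$ if these are distinct, and to the vertex $\varphi(x)$ otherwise.

The morphism is \emph{harmonic} if, for every $x\in V(X)$, the number of edges at $x$ lying over an edge $e$ at $\varphi(x)$ does not depend on $e$. This number is the \emph{local degree} $m_\varphi(x)$. The sum of the local degrees over a vertex $v$ of $G$ is then the number of edges of $X$ over any edge at $v$. As $G$ is connected, it is independent of $v$, and it is called the \emph{degree} of $\varphi$.

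The \emph{pull-back} of a divisor $A$ on $G$ is defined by $(\varphi^*A)(x):=m_\varphi(x)A(\varphi(x))$. The definitions give
\begin{equation}\label{pullback}
\deg\varphi^*A=\deg\varphi\cdot\deg A,\qquad \varphi^*\dv(f)=\dv(f\circ\varphi).
\end{equation}

\begin{defi}
A harmonic morphism $\varphi:X\to G$ is \emph{spanning} if $X$ is a subdivision of a graph $X_0$ such that $m_\varphi(x)\geq 1$ for every $x\in V(X_0)$.
\end{defi}
\end{nota}

\section{Pencils and pull-backs}

\begin{nota}{\it Pencils}

We start with a standard bound on the gonality of a subdivision.

\begin{lemma}\label{gonality}
Let $G$ be a graph with $p\geq 2$ vertices and let $\ell$ be any lengths. Then $\gon(G_\ell)\leq p$. If some vertex of $G$ lies on no multiple edge, then $\gon(G_\ell)\leq p-1$.
\end{lemma}

\begin{proof}
The sum $D$ of all the vertices of $G$ has positive rank on $G_\ell$ by Fact \ref{determining}.

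Suppose that the edges at $v$ lead to distinct vertices $w_1,\dots,w_k$ of $G$, and let $m$ be the least of their lengths. On the path from $w_i$ to $v$, let $f$ be the minimum of $m$ and the distance from $w_i$ along the path. Put $f=0$ elsewhere. Adding $\dv(f)$ to $D-v$ moves the chip at each $w_i$ by $m$ steps towards $v$. The resulting divisor is effective and contains $v$. Since $D-v$ contains every other vertex of $G$, it has positive rank by Fact \ref{determining}.
\end{proof}

The next estimate comes from the classical device of passing to the residual of a multiple of a pencil.

\begin{lemma}\label{residual}
Let $G$ be a graph of genus $\gamma$, and let $a,\kappa\geq 1$ be integers. Then
\[\kappa\, s_G(a)\geq\gamma-a+1\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $\gon(G)\leq\kappa+1$;
\item $G$ satisfies \BN{} and $a\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
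Since $s_G(a)\geq 0$, we may assume that $\gamma\geq a$.

In case (i), put $j:=\lfloor(\gamma-a)/\kappa\rfloor\geq 0$. By \eqref{multiples},
\[s_G(j+1)=\gamma+j-d_j(G)\geq\gamma-j\kappa\geq a.\]
Lemma \ref{symmetric}(i) gives $s_G(a)\geq j+1$, and $\kappa(j+1)\geq\gamma-a+1$ by the choice of $j$.

In case (ii), Lemma \ref{symmetric}(ii) gives $\kappa\,s_G(a)\geq a\lfloor\gamma/a\rfloor\geq\gamma-a+1$.
\end{proof}
\end{nota}

\begin{nota}{\it Domination}

\begin{defi}
Let $q\geq 1$ be an integer. A graph $X$ \emph{$q$-dominates} a graph $G$ if $d_r(X)\leq q\,d_r(G)$ for every $r\geq 0$.
\end{defi}

If $X$ and $G$ have genera $g$ and $\gamma$, the condition reads
\begin{equation}\label{transfer}
s_X(a)\geq g-q\gamma-(q-1)(a-1)+q\,s_G(a)\qquad\text{for all }a\geq 1.
\end{equation}

\begin{lemma}\label{dominate}
\noindent
\begin{enumerate}[(i)]
\item If there is a spanning harmonic morphism $\varphi:X\to G$ of degree $q$, then $X$ $q$-dominates $G$.
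\item If $\gon(X)\leq p$, then $X$ $p$-dominates every tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a divisor on $G$ of rank $r$ and degree $d_r(G)$. Let $E$ be an effective divisor of degree $r$ supported on $V(X_0)$, and let $F:=\sum_x E(x)\varphi(x)$ be its image on $G$. There is a function $f$ with $A+\dv(f)\geq F$. Pulling back and using \eqref{pullback}, we obtain
\[\varphi^*A+\dv(f\circ\varphi)\geq\varphi^*F\geq E.\]
The last inequality holds because $m_\varphi\geq 1$ on the support of $E$. By Fact \ref{determining}, the divisor $\varphi^*A$ has rank at least $r$. Its degree is $q\,d_r(G)$, which proves (i).

Part (ii) is \eqref{multiples}.
\end{proof}

\begin{remark}
For the projections of a Cartesian product and $r=1$, the inequality in part (i) is the upper bound of Aidun and Morrison \cite{AM}.
\end{remark}
\end{nota}

\section{Graphs reaching the Castelnuovo--Severi bound}

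\begin{thm}\label{criterion}
Let $X$, $G$, $H$ be graphs of genera $g$, $\gamma$, $\eta$, and let $p,q\geq 2$ be integers. Assume that:
\begin{enumerate}[(a)]
\item $X$ $q$-dominates $G$ and $p$-dominates $H$;
\item $g\geq q\gamma+p\eta+(p-1)(q-1)$;
\item $\gon(G)\leq p$ and $\gon(H)\leq q$;
\item if $\eta=0$, then $\gon(G)<p$ or $G$ satisfies \BN{};
\item if $\gamma=0$, then $\gon(H)<q$ or $H$ satisfies \BN{}.
\end{enumerate}
Then $X$ satisfies \BN{}.
\end{thm}

\begin{proof}
Suppose not. By Lemma \ref{symmetric}(iii), there are integers $a,b$ with
\[2\leq a\leq b,\qquad ab\leq g,\qquad s_X(a)\leq b-1.\]
Write $\alpha:=a-1$, $P:=p-1$ and $Q:=q-1$. Hypothesis (a) and \eqref{transfer} give
\begin{align}
b-1&\geq g-q\gamma-\alpha Q+q\,s_G(a),\label{fromG}\\
b-1&\geq g-p\eta-\alpha P+p\,s_H(a).\label{fromH}
\end{align}
We reach a contradiction in four steps.

\medskip
\noindent\underline{STEP I: $\alpha$ lies strictly between $P$ and $Q$.}

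Add \eqref{fromG} and \eqref{fromH}, and discard the non-negative terms $q\,s_G(a)$ and $p\,s_H(a)$. Using (b) and $g\geq ab$, we find
\[2b-2\geq g+(g-q\gamma-p\eta)-\alpha(P+Q)\geq ab+PQ-\alpha(P+Q).\]
Therefore
\[(\alpha-P)(\alpha-Q)\leq\alpha^2+2b-2-ab=-(a-2)(b-a)-1<0.\]
The hypotheses are unchanged if we exchange $(G,\gamma,q)$ with $(H,\eta,p)$. So we may assume that $Q<\alpha<P$. In particular,
\begin{equation}\label{order}
a\leq P\qquad\text{and}\qquad q<p.
\end{equation}

\medskip
\noindent\underline{STEP II: two inequalities.}

From \eqref{fromH} and $g\geq ab$ we get
\begin{equation}\label{etabound}
p\eta\geq\alpha(b-P)+1.
\end{equation}
Next, let $\kappa\geq 1$ be any integer such that
\begin{equation}\label{kappa}
\kappa\,s_G(a)\geq\gamma-\alpha.
\end{equation}
Multiplying \eqref{fromG} by $\kappa$ and inserting \eqref{kappa} yields
\[\kappa(b-1)\geq\kappa(g-q\gamma-\alpha Q)+q\gamma-q\alpha
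=(\kappa-1)(g-q\gamma)+g-\kappa\alpha Q-q\alpha.\]
We apply (b) to the first term on the right and $g\geq ab$ to the second, and obtain
\begin{equation}\label{master}
0\geq(\kappa-1)(p\eta+PQ)+ab-\kappa\alpha Q-q\alpha-\kappa(b-1).
\end{equation}

\medskip
\noindent\underline{STEP III: the case $\eta\geq 1$.}

By (c) and Lemma \ref{residual}(i), condition \eqref{kappa} holds for $\kappa=P$. Since $P-1=(P-a)+\alpha$, inequality \eqref{master} becomes
\begin{equation}\label{positive}
0\geq(P-a)(p\eta+PQ-b)+\alpha(p\eta-q)+P.
\end{equation}
By \eqref{order}, we have $P-a\geq 0$ and $p\eta-q\geq p-q>0$. We also have $p\eta+PQ\geq b$. This is clear if $b\leq P$, and if $b>P$ then \eqref{etabound} gives $p\eta>b-P$. Hence the right-hand side of \eqref{positive} is positive, a contradiction.

\medskip
\noindent\underline{STEP IV: the case $\eta=0$.}

Now \eqref{etabound} forces $b<P$. Take $\kappa:=P-1$, so that $\kappa\geq b\geq a$. By (d), either $\gon(G)\leq p-1=\kappa+1$ or $G$ satisfies \BN{}. In both cases Lemma \ref{residual} gives \eqref{kappa}. Substituting $P=\kappa+1$ and $q=Q+1$, we compute
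\[(\kappa-1)PQ-\kappa\alpha Q-q\alpha=PQ(\kappa-a)-\alpha.\]
Thus \eqref{master} becomes
\[0\geq(\kappa-a)(PQ-b)+(\kappa-\alpha).\]
But $\kappa\geq a>\alpha$ and $PQ\geq P>b$, so the right-hand side is again positive. This contradiction completes the proof.
\end{proof}

Taking a tree for $H$, we get a statement about a single morphism.

\begin{cor}\label{cover}
Let $X\to G$ be a spanning harmonic morphism of degree $q\geq 2$ between graphs of genera $g$ and $\gamma$. Let $p$ be an integer with $\gon(X)\leq p$ and $\gon(G)<p$. If
\[g\geq q\gamma+(p-1)(q-1),\]
then $X$ satisfies \BN{}.
\end{cor}

\begin{proof}
We have $p>\gon(G)\geq 1$. Let $H$ be a tree, so that $\eta=0$ and $\gon(H)=1<q$. Hypothesis (a) of Theorem \ref{criterion} holds by Lemma \ref{dominate}, and (b)--(e) are immediate.
\end{proof}

\section{Cartesian products}

\begin{nota}{\it Existence of special divisors}\label{setup}

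Let $G$ and $H$ be graphs with $p\geq 2$ and $q\geq 2$ vertices, of genera $\gamma$ and $\eta$. Their \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$. It is the union of a horizontal copy $G\times\{y\}$ of $G$ for each $y\in V(H)$ and a vertical copy $\{x\}\times H$ of $H$ for each $x\in V(G)$.

Choose lengths $\ell$ on $G$ and $\ell'$ on $H$. Let $X$ be the subdivision of $G\cp H$ in which each horizontal copy becomes $G_\ell$ and each vertical copy becomes $H_{\ell'}$. Its genus is
\begin{equation}\label{genus}
g=q(\gamma+p-1)+p(\eta+q-1)-pq+1=q\gamma+p\eta+(p-1)(q-1).
\end{equation}

\begin{thm}\label{product}
For all lengths $\ell$ and $\ell'$, the graph $X$ satisfies \BN{} in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ and $H$ are simple;
\item neither $G$ nor $H$ is a tree;
\item $H$ is a tree, and some vertex of $G$ lies on no multiple edge;
\item $H$ is a tree, and $G_\ell$ satisfies \BN{}.
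\end{enumerate}
\end{thm}

\begin{proof}
Consider the projection $X\to G_\ell$, which is an isomorphism on each horizontal copy and contracts each vertical copy. It is harmonic, with local degree $1$ at the vertices of the horizontal copies and $0$ at the remaining vertices. Hence it has degree $q$. It is spanning, since every vertex of $G\cp H$ lies on a horizontal copy. In the same way, $X\to H_{\ell'}$ is a spanning harmonic morphism of degree $p$.

We apply Theorem \ref{criterion} to $X$, $G_\ell$ and $H_{\ell'}$. Hypothesis (a) holds by Lemma \ref{dominate}(i), (b) by \eqref{genus}, and (c) by Lemma \ref{gonality}. In case (ii), hypotheses (d) and (e) are vacuous. In the other cases $H$ is simple, so $\gon(H_{\ell'})<q$ by Lemma \ref{gonality}, and (e) holds. Finally, (d) holds by the same lemma in cases (i) and (iii), and by assumption in case (iv).
\end{proof}

\begin{cor}\label{three}
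Let $G_1,\dots,G_k$ be graphs with at least two vertices each, with arbitrary lengths, and let $k\geq 3$. Then the corresponding subdivision of $G_1\cp\cdots\cp G_k$ satisfies \BN{}.
\end{cor}

\begin{proof}
Put $G:=G_1\cp\cdots\cp G_{k-1}$, with the lengths inherited from its factors, and $H:=G_k$. If all the $G_i$ are trees, then $G$ and $H$ are simple and Theorem \ref{product}(i) applies. Otherwise, order the factors so that $G_k$ is not a tree. The graph $G$ contains a $4$-cycle, so Theorem \ref{product}(ii) applies.
\end{proof}

\begin{remark}\label{needed}
For $a=2$, Step I of the proof of Theorem \ref{criterion} already gives a contradiction. This recovers the theorem of \cite{AM}, for arbitrary factors, using only $s_G,s_H\geq 0$. In higher rank these trivial bounds are not enough.

For example, let $G$ be simple with $11$ vertices and $46$ edges, and let $H=K_2$. Then $\gamma=36$, $g=82$ and $\rho(82,8,81)=1$, so \BN{} requires $s_X(9)\geq 9$. With the trivial bounds, \eqref{transfer} gives only $s_X(9)\geq 2$ for either projection. Lemmas \ref{gonality} and \ref{residual} give $s_{G_\ell}(9)\geq\lceil 28/9\rceil=4$, and then \eqref{transfer} gives $s_X(9)\geq 10$.
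\end{remark}

Contracting the vertical copies in a product leads to another family.

\begin{cor}
Let $G$ be a simple graph with lengths $\ell$ and at least two vertices, and let $q\geq 2$. Let $Y$ be obtained by replacing each edge $e$ of $G$ with $q$ parallel paths of length $\ell(e)$. Then $Y$ satisfies \BN{}.
\end{cor}

\begin{proof}
Let $G$ have $p$ vertices and genus $\gamma$. The natural map $Y\to G_\ell$ is harmonic, with local degree $q$ on $V(G)$ and $1$ elsewhere. So it is spanning of degree $q$. The genus of $Y$ is
\[q(\gamma+p-1)-p+1=q\gamma+(p-1)(q-1).\]
By Lemma \ref{gonality}, we have $\gon(Y)\leq p$ and $\gon(G_\ell)<p$. Now apply Corollary \ref{cover}.
\end{proof}
\end{nota}

\begin{nota}{\it Divisors with negative Brill--Noether number}

A graph $X$ of genus $g$ is \emph{Brill--Noether general} if it has no divisor of rank $r\geq 0$ and degree $d$ with $\rho(g,r,d)<0$. Equivalently, $a\,s_X(a)\leq g$ for every $a\geq 1$. Very few products have this property. The following should be compared with the classification in \cite{AM} of the products whose gonality equals Baker's bound.

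\begin{prop}\label{special}
In the setting of \ref{setup}, assume that $G$ and $H$ are simple and that $X$ is Brill--Noether general. Then $g\leq 6$, or $G$ and $H$ are both triangles.
\end{prop}

\begin{proof}
We may assume that $p\geq q$. By \eqref{transfer} and \eqref{genus},
\begin{equation}\label{ranktwo}
\frac g2\geq s_X(2)\geq\max\bigl\{p\eta+(q-1)(p-2)+q\,s_{G_\ell}(2),\ \ q\gamma+(p-1)(q-2)\bigr\}.
\end{equation}
The sum of the two expressions on the right is at least $g-1+(p-2)(q-2)$. Hence $(p-2)(q-2)\leq 1$, so that $p=q=3$ or $q=2$.

If $p=q=3$, then $g=3\gamma+3\eta+4$, and \eqref{ranktwo} gives $\eta\leq\gamma$ and $\gamma\leq\eta$. Thus both factors are paths and $g=4$, or both are triangles.

If $q=2$, then $\eta=0$ and $g=2\gamma+p-1$. The two bounds in \eqref{ranktwo} become
\[p-3+4s_{G_\ell}(2)\leq 2\gamma\leq p-1.\]
Therefore $s_{G_\ell}(2)=0$. Since $s_{G_\ell}(1)=\gamma$, Lemma \ref{symmetric}(i) shows that $\gamma\leq 1$. It follows that $p\leq 5$ and $g\leq 6$.
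\end{proof}
\end{nota}

\end{document}
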